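\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}

\title{Moments of general point sets with fixed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix nonzero weights $a_1,\dots,a_k$, and send $k$ points of $\C^n$ to their $M=\binom{n+d}{d}-1$ weighted moments of orders $1,\dots,d$. The image is a Minkowski sum of affine Veronese varieties.

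When the weights are unknowns, the dimension of the image is given by the Alexander--Hirschowitz theorem. For fixed weights that theorem reaches only the range $k(n+1)\le M+1$.

We prove that for every $d\ge 3$ the dimension is $\min(kn,M)$, without exceptions, and that a general configuration is determined by its moments whenever $kn<M$. For positive weights and $n\ge2$ this inequality is also necessary. This gives the generic monic Waring rank, and the exact degree in which multisymmetric polynomials generate the field of rational invariants.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $n,d,k$ and weights $a_1,\dots,a_k\in\C^*$, and put $M=\binom{n+d}{d}-1$. We study the moment map
\[
\Phi:(\C^n)^k\to\C^M,\qquad (p_1,\dots,p_k)\mapsto\Big(\sum_i a_ip_i^{\alpha}\Big)_{1\le|\alpha|\le d}.
\]
We call $\Phi$ \emph{identifiable} if its fibre through a general configuration consists of the weight preserving permutations of that configuration. The problem is to find the dimension of the image and to decide identifiability. For equal weights, this asks how many moments determine a general set of $k$ points.

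If the weights are allowed to vary, the image is dense in the cone over a secant variety of a Veronese variety. Its dimension is given by the following theorem of Alexander and Hirschowitz \cite{AH}, see also \cite{BO1}.

\begin{theorem}\label{th:AH}
Let $d\ge3$. The forms of degree $d$ on $\bP^n$ which are singular at $k$ general points form a space of dimension $\max\big(0,\binom{n+d}{d}-k(n+1)\big)$, unless $(n,d,k)$ is $(2,4,5)$, $(3,4,9)$, $(4,4,14)$ or $(4,3,7)$.
\end{theorem}

Identifiability with varying weights was settled by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV} for $k(n+1)<M+1$, and by Galuppi and Mella \cite{GM} for $k(n+1)=M+1$.

These results spend $n+1$ parameters on each point, while $\Phi$ has only $n$. For example, they show that the moments of order at most $10$ determine $21$ general points of the plane, whereas the parameter count allows $32$. The interpolation problem attached to $\Phi$ prescribes the gradient of a polynomial at each point but not its value. So it is not given by a subscheme, and the extension of Theorem \ref{th:AH} to subschemes of double points \cite{BO2} does not apply.

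For equal weights the closure of the image is a \emph{monic secant variety} in the sense of Bik, Draisma, Oneto and Ventura \cite{BDOV}. They prove that these varieties grow strictly until they fill the space, and the first $k$ for which they fill it is the generic monic rank. For $n=1$, recovery from power sums is studied in \cite{MSW}. Moment varieties with fixed weights also occur in statistics, see for instance \cite{SUR}. To our knowledge, neither the dimension nor the identifiability of $\Phi$ has been determined in general.

Our main result answers both questions.

\begin{theorem}\label{th:main}
Let $d\ge3$, and let $n$, $k$ and the nonzero weights be arbitrary.

1) The image of $\Phi$ has dimension $\min(kn,M)$. Equivalently, modulo constants, the polynomials of degree at most $d$ with $k$ prescribed general critical points form a space of dimension $\max(0,M-kn)$.

2) If $kn<M$, then $\Phi$ is identifiable.

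3) If $kn\ge M$, $n\ge2$ and the weights are positive real numbers, then $\Phi$ is not identifiable.
\end{theorem}

In contrast with the case of varying weights, there are no sporadic exceptions. The case $d=2$ is elementary: the image has dimension $kn-\binom{k-1}{2}$ for $k\le n+1$, and $M$ for larger $k$ (see \S\ref{ss:mink}).

The ring of invariants of the symmetric group $S_k$ on $(\C^n)^k$ is generated by the power sums \cite{W}. So for equal weights we obtain the exact degree bound for the field of rational invariants, in the sense of \cite{BGHR}.

\begin{cor}\label{cor:main}
1) Let $n\ge2$ and $k\ge3$. The $S_k$-invariant polynomials of degree at most $d$ on $(\C^n)^k$ generate the field of rational invariants if and only if $d\ge3$ and $kn<M$. They contain a transcendence basis of this field if and only if $d\ge3$ and $kn\le M$.

2) For $d\ge3$ the generic monic rank of forms of degree $d$ in $x_0,\dots,x_n$ is $\lceil M/n\rceil$. That is, a general form in which $x_0^d$ has coefficient $k$ can be written as $\sum_{i=1}^k(x_0+\ell_i)^d$, with $\ell_i$ linear in $x_1,\dots,x_n$, if and only if $k\ge\lceil M/n\rceil$.
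\end{cor}

Of the results quoted above, the proof of Theorem \ref{th:main} uses only Theorem \ref{th:AH}. It needs no computer calculation. Section \ref{s:contact} adapts the contact loci of Terracini and Chiantini--Ciliberto \cite{CC}, and settles the initial cases. Section \ref{s:cubics} treats cubics. There we specialise points to a linear subspace, as in \cite{BO1}, and use a variant of the differential Horace method of \cite{AH}. Section \ref{s:main} contains the induction on the degree and the proof of the main theorem.

\section{Preliminaries}

\subsection{Critical points}
Let $P=P_{n,d}$ be the space of polynomials of degree at most $d$ on $\C^n$ without constant term, so $\dim P=M=M_{n,d}$. For $\bp=(p_1,\dots,p_k)$ set
\[
K(\bp)=\{f\in P:\ df(p_i)=0\text{ for all }i\}.
\]
We say that $\bp$ is \emph{independent} if $\dim K(\bp)=M-kn$. The \emph{corank} of $f$ at a critical point is the corank of its Hessian there. Put $\kappa=\kappa_{n,d}=\lfloor (M-1)/n\rfloor$, so that $\kappa n<M\le(\kappa+1)n$.

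\begin{definition}
The pair $(n,d)$ is \emph{good} if the following hold.

(G1) A general configuration of $\kappa$ points is independent.

(G2) $K(\bp)=0$ for a general configuration of $\kappa+1$ points.

(G3) For $\kappa$ general points, a general $f\in K(\bp)$ has corank $0$ at each of them.
\end{definition}

Properties (G1) and (G3) pass to fewer points, and (G2) passes to more points. The pairs $(1,d)$ are clearly good.

\subsection{Points at infinity}\label{ss:inf}
The partial derivatives of $f\in P$ form a section of $\mathcal O_{\bP^n}(d-1)^{\oplus n}$, so $K(\bp)$ is defined for all $\bp\in(\bP^n)^k$. At the point at infinity in direction $v$ the condition is $df_d(v)=0$, where $f_d$ is the homogeneous part of degree $d$.

The number $\dim K(\bp)$ is upper semicontinuous on $(\bP^n)^k$. Over the open set of independent configurations, the spaces $K(\bp)$ form a vector bundle, which is irreducible and $S_k$-invariant. Suppose that for one independent $\bp$, some $f\in K(\bp)$ has corank at most $c$ at one finite point $p_i$. It follows that a general pair $(\bp,f)$ has corank at most $c$ at all its points.

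\subsection{Minkowski sums}\label{ss:mink}
Let $\delta(p)\in P^*\cong\C^M$ be evaluation at $p$, so that $\Phi(\bp)=\sum a_i\delta(p_i)$. The image of the differential of $\Phi$ at $\bp$ is the sum of the tangent spaces of $\delta(\C^n)$ at the points $\delta(p_i)$. In particular it does not depend on the weights; for weighted Minkowski sums of curves this observation is used by Nagy \cite[\S5]{N}. Its annihilator is $K(\bp)$. Hence, for general $\bp$,
\begin{equation}\label{eq:terr}
\dim\operatorname{im}\Phi=M-\dim K(\bp).
\end{equation}

For $d=2$, translate $p_1$ to the origin. Then $K(\bp)$ consists of the quadratic forms with $k-1$ general vectors in the kernel. This gives the formula stated in the introduction.

\subsection{B\'ezout bounds}\label{ss:bez}
Let $Z\subset\C^r$ consist of isolated points of the common zero set of some polynomials of degree at most $e$. Then $|Z|\le e^r$. If moreover $Z$ lies on a hypersurface of degree $e'$, then $|Z|\le e'e^{r-1}$. Indeed, the points of $Z$ stay isolated when we cut $\C^r$, or the hypersurface, by $r$, respectively $r-1$, general linear combinations of the polynomials.

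\section{Contact loci}\label{s:contact}

In this section we assume that $b=\dim K(\bp)>0$ for $k$ general points. Let $\calI$ be the vector bundle with fibres $K(\bp)$ over the open set of $(\C^n)^k$ where this dimension is $b$. For a general $(\bp,f)\in\calI$ the corank of $f$ at $p_i$ does not depend on $i$. We denote it by $\gamma$.

\begin{lemma}\label{lem:contact}
Let $(\bp,f)\in\calI$ be general.

1) If $\gamma=0$, then $\bp$ is independent and the projection $\pi:\calI\to P$ is dominant.

2) The critical set of $f$ is smooth of dimension $\gamma$ at each $p_i$. Let $\Gamma_i$ be its irreducible component through $p_i$. Among the polynomials of degree at most $d$, those which are constant on each $\Gamma_i$ have codimension at most $k\gamma$.

3) If $d\ge2$ and $k+n\le\binom{n+d-1}{n}$, then $\gamma\ne1$.
\end{lemma}

\begin{proof}
Let $H_i$ be the Hessian of $f$ at $p_i$. A tangent vector $(\dot\bp,g)$ of $\calI$ satisfies
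\begin{equation}\label{eq:tangent}
dg(p_i)+H_i\dot p_i=0\qquad(1\le i\le k).
\end{equation}
The solutions of \eqref{eq:tangent} form a space of dimension at most $kn+b=\dim\calI$, so this space is the tangent space. Thus $\ker d\pi=\bigoplus\ker H_i$. By generic smoothness, the closure $X$ of $\pi(\calI)$ has dimension
\[
\dim X=kn+b-k\gamma\ge M-k\gamma .
\]
If $\gamma=0$, this forces $kn+b=M$ and $X=P$, which proves 1).

Near $\bp$ the fibre $\pi^{-1}(f)$ has dimension $k\gamma$, and it is the product of the germs of the critical set at the $p_i$. Each germ has tangent space contained in $\ker H_i$. So each germ is smooth of dimension $\gamma$, with tangent space $\ker H_i$.

Let $g\in T_fX$. By \eqref{eq:tangent} and the symmetry of $H_i$, the covector $dg(p_i)$ vanishes on $T_{p_i}\Gamma_i$. The same holds at all nearby points of the fibre, since $d\pi$ maps onto $T_fX$ there as well. Hence $g$ is constant on each $\Gamma_i$, and 2) follows.

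For 3), suppose that $\gamma=1$ and put $\Gamma=\bigcup\Gamma_i$. By the hypothesis, a double point at $p_1$ and the general simple points $p_2,\dots,p_k$ impose independent conditions on polynomials of degree at most $d-1$. So the restrictions of these polynomials to $\Gamma$ span a space of dimension at least $k+1$.

A general affine linear function $\ell$ is nonconstant on each $\Gamma_i$ and has a zero on it. If $\ell g$ is constant on each $\Gamma_i$, it follows that $g|_\Gamma=0$. So the codimension in 2) is at least $k+1$, a contradiction.
\end{proof}

This already gives the initial cases of our inductions.

\begin{lemma}\label{lem:small}
The pairs $(n,3)$ with $2\le n\le6$ and $(n,4)$ with $3\le n\le5$ are good.
\end{lemma}

\begin{proof}
The relevant numbers are the following.
\[
\begin{array}{c|cccccccc}
(n,d)&(2,3)&(3,3)&(4,3)&(5,3)&(6,3)&(3,4)&(4,4)&(5,4)\\ \hline
M&9&19&34&55&83&34&69&125\\
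\kappa&4&6&8&10&13&11&17&24\\
\binom{n+d-1}{n}&6&10&15&21&28&20&35&56\\
(d-1)^{n-2}&1&2&4&8&16&3&9&27
\end{array}
\]
Let $k\in\{\kappa,\kappa+1\}$ and assume $b>0$. It is enough to show that $\gamma=0$. Indeed, Lemma \ref{lem:contact} then gives (G1) and (G3) for $k=\kappa$, and the contradiction $b=M-kn\le0$ for $k=\kappa+1$.

Suppose that $\gamma>0$. In each column $\kappa(n+1)\ge M+1$, and $(n,d,\kappa)$ is not an exception of Theorem \ref{th:AH}. Hence the critical values $f(p_i)$ are not all equal. Since $\calI$ is irreducible and $S_k$-invariant, they are pairwise distinct. So the $\Gamma_i$ are pairwise distinct.

Let $\Lambda$ be a general affine subspace of codimension $\gamma$. It meets every $\Gamma_i$, and it does so transversally. The set $Z=\Lambda\cap\bigcup\Gamma_i$ consists of at least $k$ isolated points of the intersection of $\Lambda$ with the critical set. By \S\ref{ss:bez} we get $k\le(d-1)^{n-\gamma}$.

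This excludes $n=2$. In the other columns $\gamma\ne1$ by Lemma \ref{lem:contact}. So the only remaining cases are $\gamma=2$ with $(n,d)=(6,3)$ or $(5,4)$.

In these two cases $k>(d-2)(d-1)^{n-3}$, so $Z$ lies on no hypersurface of $\Lambda$ of degree at most $d-2$. Choose coordinates with $\Lambda=\{x_1=x_2=0\}$, and consider the polynomials
\[
g=\sum_{1\le i+j\le d}x_1^ix_2^j\,g_{ij}(x_3,\dots,x_n),\qquad \deg g_{ij}\le\min(d-2,\,d-i-j).
\]
If $g$ is constant on each component of $\bigcup\Gamma_i$, then it vanishes there, because it vanishes on $Z$. Now $x_1,x_2$ are local coordinates on $\bigcup\Gamma_i$ at each point of $Z$. By induction on $i+j$, every $g_{ij}$ vanishes on $Z$, and hence is zero.

These polynomials form a space of dimension $29$ in the first case and $71$ in the second. But $k\gamma$ is at most $28$, respectively $50$. This contradicts part 2) of Lemma \ref{lem:contact}.
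\end{proof}

\section{Cubics relative to a subspace of codimension two}\label{s:cubics}

\subsection{Interpolation with values in a plane}
The exchange of points in the next proof is a stationarity argument of the kind used in \cite{BC}.

\begin{lemma}\label{lem:lagr}
Let $U$ be a $u$-dimensional space of polynomial maps $\C^\nu\to\C^2$. Suppose that every line in $\C(z)^2$ over the function field $\C(z)$ meets $U$ in dimension at most $u_1$. Let $U(\bz)$ be the subspace vanishing at $m$ general points $\bz$. Then
\[
\dim U(\bz)\le\max(0,\,u-2m,\,u_1-m).
\]
\end{lemma}

\begin{proof}
Each new general point lowers the dimension by the rank of the current subspace over $\C(z)$. Suppose that $\dim U(\bz)>\max(0,u-2m)$. Then there is $j<m$ such that the subspace defined by $j$ general points spans a line $\Lambda$ over $\C(z)$, while the subspace defined by $j+1$ general points is nonzero.

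The latter subspace also spans $\Lambda$, and it is symmetric in the $j+1$ points. So $\Lambda$ does not change if one of the $j$ points is replaced by another general point. Replacing them one at a time, we see that $\Lambda$ is independent of the points. Thus $U(\bz)\subset U\cap\Lambda$, where $\Lambda$ is fixed. Each general point lowers the dimension of a nonzero subspace, so $\dim U(\bz)\le u_1-m$.
\end{proof}

\subsection{The residual system}
In the rest of this section $d=3$ and $n=\nu+2$. We use coordinates $(y,z)\in\C^2\times\C^\nu$, and $e_1,\dots,e_\nu$ is the standard basis of $\C^\nu$. We have $P_{n,3}=P_{\nu,3}\oplus I$, where $I$ consists of the polynomials vanishing on $\{y=0\}$. Put
\[
q_f(z)=d_yf(0,z)\in(\C^2)^*.
\]

Fix general points $\eta_1,\dots,\eta_4\in\C^2$. Since $(2,3)$ is good, there is up to a scalar a unique nonzero $\varphi\in P_{2,3}$ which is critical at them. It has corank $0$ at $\eta_1$, and its linear part $\varphi_1$ is nonzero by (G2). Let $\psi=\psi_1+\psi_2$, written in homogeneous parts, define the smooth conic through $0,\eta_1,\dots,\eta_4$.

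Expanding in $z$, we see that the elements of $I$ which are critical at the four points $(\eta_i,0)$ are
\[
f=c\,\varphi(y)+\psi(y)\sum_\alpha c_\alpha z_\alpha+\sum_{\alpha\le\beta}q_{\alpha\beta}(y)z_\alpha z_\beta .
\]
Here $c,c_\alpha\in\C$, and the $q_{\alpha\beta}=q_{\beta\alpha}$ are linear forms. Such an $f$ is determined by
\[
q_f=c\varphi_1+\psi_1\sum c_\alpha z_\alpha+\sum q_{\alpha\beta}z_\alpha z_\beta .
\]

Fix integers $r\ge1$ and $s\ge0$ with $\sigma=r+s\le\nu$, and general $\lambda_1,\dots,\lambda_\sigma\in\C^2$. Let $U$ be the space of those $f$ as above which satisfy
\begin{equation}\label{eq:A}
\begin{gathered}
c\,d\varphi(\lambda_j)+c_j\,d\psi(\lambda_j)+q_{jj}=0,\qquad c_j\psi(\lambda_j)+2q_{jj}(\lambda_j)=0,\\
c_\alpha\psi(\lambda_j)+q_{\alpha j}(\lambda_j)=0\quad(\alpha\ne j)
\end{gathered}
\end{equation}
for $1\le j\le r$, and
\begin{equation}\label{eq:B}
q_{jj}=0,\qquad q_{\alpha j}(\lambda_j)=0\quad(\alpha\ne j)
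\end{equation}
for $r<j\le\sigma$. Equations \eqref{eq:A} say that $f$ is critical at $(\lambda_j,e_j)$.

Let $\Sigma\subset U$ be the closed cone of those $f$ for which $q_f=g(z)\,\epsilon$, with $g$ a polynomial and $\epsilon$ a constant covector. Put
\[
u=(\nu+1)^2-rn-s(n-1),\qquad B=1+\binom{\nu-\sigma+2}{2}.
\]

\begin{lemma}\label{lem:U}
1) $\dim U=u$.

2) $\dim\Sigma\le B$.

3) If $\nu-\sigma\ge s+1$, then a general $f\in U$ has corank at most $1$ at $(\eta_1,0)$.
\end{lemma}

\begin{proof}
1) Let $E$ be the Euler operator in $y$. For $j\le r$ the first two equations of \eqref{eq:A} determine $c_j$ and $q_{jj}$ in terms of $c$. Explicitly,
\[
c_j=c\,\chi(\lambda_j),\qquad \chi=\frac{-2E\varphi}{\psi_1+3\psi_2}.
\]
For $i<j\le\sigma$ the equations prescribe the values of $q_{ij}$ at $\lambda_i$ and $\lambda_j$, so they determine $q_{ij}$. For $j\le\sigma<\alpha$ they prescribe $q_{\alpha j}(\lambda_j)$.

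The free parameters are therefore $c$, the $c_\alpha$ with $\alpha>r$, the values $q_{\alpha j}(\eta_1)$ with $j\le\sigma<\alpha$, and the forms $q_{\alpha\beta}$ with $\alpha,\beta>\sigma$. Their number is $1+(\nu-r)+(\nu-\sigma)(\nu+1)=u$.

2) Fix $\epsilon\ne0$, and let $U_\epsilon$ be the corresponding linear subspace of $\Sigma$. On it every $q_{\alpha\beta}$ is a multiple of $\epsilon$.

Suppose that $\epsilon$ is not proportional to $\psi_1$. Then all $c_\alpha$ vanish, so $q_{\alpha j}(\lambda_j)=0$ for all $\alpha$ and all $j\le\sigma$. Hence $q_{\alpha j}=0$ unless $\epsilon(\lambda_j)=0$, and this happens for at most one $j$. We get $\dim U_\epsilon\le B$, with strict inequality for all but finitely many directions $\epsilon$.

Suppose that $\epsilon=\psi_1$, so that $\epsilon(\lambda_j)\neq0$ for all $j$. We claim that $f\in U_\epsilon$ is zero if $c$, the $c_\alpha$ with $\alpha>\sigma$, and the $q_{\alpha\beta}$ with $\alpha,\beta>\sigma$ vanish. Indeed, then $c_j=0$ for $j\le r$. For $r<j\le\sigma$, equation \eqref{eq:B} gives $q_{1j}=0$, and then \eqref{eq:A} for the index $1$ gives $c_j=0$. Now all $q_{\alpha j}$ vanish as before. So $\dim U_\epsilon\le1+(\nu-\sigma)+\binom{\nu-\sigma+1}{2}=B-1$.

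The directions $\epsilon$ form a curve, so $\dim\Sigma\le B$.

3) Take $c=1$, and let $S$ be the Hessian of $\sum q_{\alpha\beta}(\eta_1)z_\alpha z_\beta$. We first show that the upper left $r\times r$ block of $S$ has rank at least $r-1$.

For $j\le r$ the entry $S_{jj}$ is a rational function of $\lambda_j$. For $i<j\le r$ the entry $S_{ij}=q_{ij}(\eta_1)$ is the rational function of $\lambda_i,\lambda_j$ determined by
\[
q_{ij}(\lambda_j)=-\chi(\lambda_i)\psi(\lambda_j),\qquad q_{ij}(\lambda_i)=-\chi(\lambda_j)\psi(\lambda_i).
\]
It has a simple pole along the divisor $\det(\lambda_i,\lambda_j)=0$, unless these two equations are compatible there. Compatibility means that $\chi/\psi$ is homogeneous of degree $-1$, and then its poles are lines through the origin. But $\psi$ and $\psi_1+3\psi_2=\psi(3y)/3$ define distinct irreducible conics, which cannot both divide the nonzero cubic $E\varphi$. So the pole is present.

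Consider the principal minor of size $2\lfloor r/2\rfloor$, multiplied by $\prod_i\det(\lambda_{2i-1},\lambda_{2i})^2$. At a general point where all these determinants vanish, only the term $\pm\prod_iS_{2i-1,2i}^2$ of the minor contributes, and its contribution is nonzero. This proves the rank bound.

Hence the upper left $\sigma\times\sigma$ block has corank at most $s+1\le\nu-\sigma$. By the proof of 1), all the other entries of the symmetric matrix $S$ can be chosen freely. So we can make $S$ invertible, by pairing the kernel of the block with some of the last $\nu-\sigma$ coordinates.

In the Hessian of $f$ at $(\eta_1,0)$, the $yy$-block is invertible, the $yz$-block has rank at most $1$, and the $zz$-block is $S$. The Schur complement of the $yy$-block differs from $S$ by a matrix of rank at most $1$. So the corank is at most $1$.
\end{proof}

\subsection{The degeneration}
We keep the notation of the previous subsection.

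\begin{lemma}\label{lem:degen}
Assume that $(\nu,3)$ is good. Let $m\ge\nu+1$, and put $\tau=\max(0,M_{\nu,3}-m\nu)$ and $k=m+4+r+s$. Suppose that $s\le\tau$, and that $B\le m$ or $B<u-m$.

1) For $k$ general points of $\C^n$ we have $\dim K(\bp)\le\tau-s+\max(0,u-2m)$.

2) If moreover $m\nu\le M_{\nu,3}$, $u>2m$ and $\nu-\sigma\ge s+1$, then $k$ general points are independent and $\gamma\le1$.
\end{lemma}

\begin{proof}
Let $\bz=(\zeta_1,\dots,\zeta_m)$ be general points of $\C^\nu$, and let $U(\bz)$ consist of the $f\in U$ with $q_f(\zeta_i)=0$ for all $i$.

The polynomial vectors on a line over $\C(z)$ are the polynomial multiples of one primitive vector. If this vector is nonconstant, the multiples of degree at most $2$ form a space of dimension at most $\nu+1\le m$. If it is constant, the corresponding elements of $U$ lie in $\Sigma$. So Lemmas \ref{lem:lagr} and \ref{lem:U} give
\[
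\dim U(\bz)=\max(0,u-2m).
\]

Let $T=K(\bz)\subset P_{\nu,3}$, which has dimension $\tau$. As $m\ge\nu+1$, it contains no nonzero polynomial of degree at most $2$. So evaluation of the cubic part at $s$ general vectors maps $T$ onto $\C^s$. Using the action of $GL_\nu$ and the generality of $\bz$, we may take these vectors to be $e_{r+1},\dots,e_\sigma$. Choose $T_0\subset T$ which maps isomorphically onto $\C^s$.

For $t\in\C$ let $\bp_t$ consist of
\begin{itemize}
\item the $m$ points $(0,\zeta_i)$;
\item the four points $(\eta_i,0)$;
\item the points $(\lambda_j,e_j)$ for $j\le r$;
\item the points at infinity in the directions $(t\lambda_j,e_j)$ for $r<j\le\sigma$.
\end{itemize}
Then $K(\bp_t)\subset T\oplus I$. Put $K_t=K(\bp_t)\cap(T_0\oplus I)$. For small $t\ne0$ this space has constant dimension, and $\dim K(\bp_t)\le\tau-s+\dim K_t$.

We claim that $\lim_{t\to0}K_t\subset U(\bz)$. Let $f_t\in K_t$ be a holomorphic family with limit $f$. Write the cubic part of $f_t$ as $C_t(z)+Q_t(y,z)+R_t(y,z)$, where $Q_t$ is linear in $y$ and $R_t$ has order at least $2$ in $y$. For $r<j\le\sigma$ the conditions at infinity read
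\begin{equation}\label{eq:inf}
Q_t(\,\cdot\,,e_j)=O(t),\qquad dC_t(e_j)+t\,d_zQ_t(\lambda_j,e_j)=O(t^2).
\end{equation}
Evaluate the second relation on $e_j$. By Euler's formula we get $3C_t(e_j)+2tQ_t(\lambda_j,e_j)=O(t^2)$, and so $C_t(e_j)=O(t^2)$. By the choice of $T_0$, the whole $T_0$-component of $f_t$ is $O(t^2)$.

Therefore $f\in I$, and \eqref{eq:inf} yields \eqref{eq:B} in the limit. The finite points do not move, so $f$ is critical at them. This proves the claim, and part 1) follows by \S\ref{ss:inf}.

For part 2), note that $M_{n,3}-M_{\nu,3}=(\nu+1)^2+4n$. This gives
\begin{equation}\label{eq:count}
u-2m=(M_{n,3}-kn)-(M_{\nu,3}-m\nu)+s .
\end{equation}
So the upper bound just proved for $\dim K(\bp_t)$ equals the trivial lower bound $M_{n,3}-kn$. Hence $\bp_t$ is independent for small $t\ne0$, and $\lim K_t=U(\bz)$. By \S\ref{ss:inf} and part 3) of Lemma \ref{lem:U}, it remains to show that a general element of $U(\bz)$ is general in $U$.

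Let $\calJ$ be the vector bundle with fibres $U(\bz)$ over the general configurations $\bz$. It has dimension $u+m(\nu-2)$. Each general point lowers the dimension of a nonzero closed cone in $U$. So
\[
\dim(\Sigma\cap U(\bz))\le\max(0,B-m)<u-2m,
\]
and a general $(\bz,f)\in\calJ$ has $f\notin\Sigma$.

The greatest common divisor of the two components of $q_f$ then has degree at most $1$. It cannot vanish at all the $m>\nu$ general points $\zeta_i$, so by symmetry it vanishes at none of them. Thus the zero set of $q_f$ has dimension $\nu-2$ at each $\zeta_i$. The fibre of $\calJ\to U$ therefore has dimension $m(\nu-2)$ at $(\bz,f)$, and this map is dominant.
\end{proof}

\begin{lemma}\label{lem:cubic}
If $\nu\ge5$ and $(\nu,3)$ is good, then $(\nu+2,3)$ is good.
\end{lemma}

\begin{proof}
We have $M_{\nu,3}/\nu=(\nu^2+6\nu+11)/6$. Its fractional part is $\frac56,0,\frac12,\frac13,\frac12,0$ for $\nu\equiv0,1,2,3,4,5\pmod6$. It grows by $(2\nu+8)/3$ when $\nu$ is replaced by $n=\nu+2$.

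Put $m_0=\lfloor M_{\nu,3}/\nu\rfloor$ and $\kappa=\kappa_{n,3}$. Choose $m,r,s$ from the following table. In each case $k=m+4+r+s$, and $u-2m$ is computed from \eqref{eq:count}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{k=\kappa}&\multicolumn{4}{c}{k=\kappa+1}\\
\nu\bmod6&m&r&s&u-2m&m&r&s&u-2m\\ \hline
0&m_0&\frac{\nu-3}{3}&\frac\nu3&1&m_0+1&\frac{2\nu-3}{3}&0&\frac\nu6-\frac n2\\
1&m_0&\frac{2\nu-5}{3}&0&\frac n3&m_0&\frac{2\nu-2}{3}&0&-\frac{2n}{3}\\
2&m_0&\frac{2\nu-4}{3}&0&1&m_0+1&\frac{2\nu-4}{3}&0&-1\\
3&m_0&\frac{2\nu-6}{3}&0&n-\frac\nu3&m_0&\frac{\nu-3}{3}&\frac\nu3&0\\
4&m_0&\frac{2\nu-5}{3}&0&\frac{5n}{6}-\frac\nu2&m_0&\frac{\nu-4}{6}&\frac\nu2&-\frac n6\\
5&m_0&\frac{2\nu-7}{3}&0&n&m_0&\frac{2\nu-4}{3}&0&0
\end{array}
\]
In every case $m\ge\nu+1$, $r\ge1$, $s\le\tau$ and $(2\nu-7)/3\le\sigma<\nu$.

We check the condition on $B$. For $\nu\ge10$ we have
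\[
B\le1+\frac{(\nu+13)(\nu+10)}{18}\le\frac{\nu^2+6\nu+6}{6}\le m .
\]
For $\nu=6,7,8,9$ we have $B\le11,16,16,22$, while $m\ge13,17,20,24$. For $\nu=5$ we have $m=11$. Here $B=11$ if $k=\kappa+1$, and $B=16<18=u-m$ if $k=\kappa$. So Lemma \ref{lem:degen} applies in every case.

In the right half of the table $s=\tau$ and $u\le2m$, which gives (G2). In the left half $u>2m$ and $\nu-\sigma\ge s+1$, which gives (G1) and $\gamma\le1$. Finally, $\kappa+n\le(n^2+12n+11)/6\le\binom{n+2}{2}$, so $\gamma\ne1$ by Lemma \ref{lem:contact}. This proves (G3).
\end{proof}

\section{Moments of general point sets with fixed weights}\label{s:main}

We need two more lemmas. The first one raises the degree by sending points to infinity.

\begin{lemma}\label{lem:degree}
Let $n\ge2$ and $d\ge4$, with $(n,d)\ne(3,4),(4,4),(5,4)$. If $(n,d-1)$ is good, then $(n,d)$ is good.
\end{lemma}

\begin{proof}
Put $M'=M_{n,d-1}$ and $h=\kappa_{n,d-1}$. Take $h$ general points $p_1,\dots,p_h$, and let $K'\subset P_{n,d-1}$ be the space of polynomials critical at them. Its dimension is $b'=M'-hn$, and $1\le b'\le n$.

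These points are independent in degree $d-1$. So there is a linear map $F\mapsto\widetilde F$ which sends a form $F$ of degree $d$ to a polynomial in $F+P_{n,d-1}$ that is critical at $p_1,\dots,p_h$. By (G3) we can choose $G\in K'$ with corank $0$ at $p_1$. Let $G_e$ be its nonzero homogeneous part of highest degree $e<d$.

Let $k\in\{\kappa,\kappa+1\}$ and put $m=k-h-1$. We have $m\ge0$, since $M-M'\ge n$. Let $T$ be the space of forms of degree $d$ singular at $m$ general points of the hyperplane at infinity $\bP^{n-1}$.

Fix a general $v\in\C^n$. Our hypothesis excludes the exceptions of Theorem \ref{th:AH} on $\bP^{n-1}$. Applying it to $m$ and to $m+1$ points, we find that $T$ has dimension $b=\max(0,M-M'-mn)$, and that
\[
A=\{dF(v):F\in T\}\subset(\C^n)^*
\]
has dimension $\min(b,n)$.

By (G2) in degree $d-1$, the space $\{df(tv):f\in K'\}$ has dimension $b'$ for large $t$. Let $A'$ be its limit as $t\to\infty$. It contains $\xi=dG_e(v)$, and $\xi(v)\ne0$ by Euler's formula. Likewise $A\not\subset v^\perp$ if $b>0$.

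Let $\mathcal G\subset GL_n$ be the stabiliser of $v$. It acts on the covectors taking the value $1$ on $v$ as the full affine group of this hyperplane. For $g\in\mathcal G$, move the $m$ points at infinity by $g^{-1}$. The polynomials critical at these points and at $p_1,\dots,p_h$ form the space
\[
V_g=K'\oplus\{\widetilde{F\circ g}:F\in T\}.
\]
As the $k$-th point we take $tv$ with $t$ large. Note that $t^{1-d}\,d\widetilde F(tv)\to dF(v)$ as $t\to\infty$.

Let $k=\kappa+1$. Then $b+b'\le n$, and we can choose $g$ with $g^*A\cap A'=0$. For large $t$ the map $f\mapsto df(tv)$ is then injective on $V_g$. This gives (G2).

Let $k=\kappa$. Then $b+b'=M-(\kappa-1)n\ge n+1$, so $b\ge1$. Choose $F\in T$ with $F(v)\ne0$. Since $\dim A+\dim A'\ge n+1$, there is $g_0\in\mathcal G$ such that $g_0^*\,dF(v)$ is proportional to $\xi$ and $g_0^*A+A'=(\C^n)^*$.

The map $(g,t)\mapsto[\,d(\widetilde{F\circ g})(tv)\,]\in\bP((\C^n)^*)$ extends holomorphically to $t=\infty$, and there it is a submersion in $g$. Moreover $[dG(tv)]\to[\xi]$. By the implicit function theorem there are $g(t)\to g_0$ and scalars $\varepsilon(t)=O(t^{e-d})$ such that
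\[
f_t=G-\varepsilon(t)\,\widetilde{F\circ g(t)}\in V_{g(t)}
\]
is critical at $tv$.

For large $t$ the map $f\mapsto df(tv)$ is surjective on $V_{g(t)}$. Its kernel has dimension $b+b'-n=M-\kappa n$, so our configuration is independent. Since $f_t\to G$, the polynomial $f_t$ has corank $0$ at $p_1$. Now (G1) and (G3) follow from \S\ref{ss:inf}.
\end{proof}

\begin{lemma}\label{lem:mono}
Assume that $d\ge3$ and that $(n,d)$ is good. Fix a finite set $\mathcal B\subset\C$. A general $f\in P$ has finitely many critical points $x_1,\dots,x_N$, and the only relation
\[
\sum_j\beta_j\,\delta(x_j)=0\qquad\text{with }\beta_j\in\mathcal B\cup\{0\},\quad\sum_j\beta_j=0,
\]
is the trivial one.
\end{lemma}

\begin{proof}
We have $\kappa\ge2$, and all pairs of distinct points are affinely equivalent. So the pairs $(f,x)$ with $x$ critical form a vector bundle, and so do the triples $(f,x,x')$ with $x\ne x'$ critical. Both are irreducible of dimension $M$, and they dominate $P$ by Lemma \ref{lem:contact}. Hence, over a dense open subset of $P$, the critical points form a finite \'etale cover with $2$-transitive monodromy group.

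Label the critical points over a small ball. Let $R$ be the space of vectors $\beta\in\C^N$ with sum zero such that $\sum\beta_j\delta(x_j(f))$ vanishes identically on the ball. By analytic continuation, $R$ is invariant under monodromy. A $2$-transitive group acts irreducibly on the vectors with sum zero. The space $R$ does not contain $(1,-1,0,\dots,0)$, because $\delta$ is injective. So $R=0$.

Thus each of the finitely many nontrivial relations in the statement holds only on a proper algebraic subset of $P$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]

\emph{Step 1) Every pair $(n,d)$ with $d\ge3$ is good, and part 1) holds.}

We may assume $n\ge2$. For $d=3$ we use Lemma \ref{lem:small} if $n\le6$, and Lemma \ref{lem:cubic} and induction on $n$ otherwise. For $d\ge4$ we use Lemma \ref{lem:degree} and induction on $d$; the three pairs excluded there are covered by Lemma \ref{lem:small}.

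By (G1) and (G2), we have $\dim K(\bp)=\max(0,M-kn)$ for general $\bp$ and every $k$. Part 1) follows from \eqref{eq:terr}.

\emph{Step 2) If $kn<M$, then $\Phi$ is identifiable.}

By Step 1) the map $\Phi$ is generically finite onto its image. So a general fibre avoids any given proper closed subset of $(\C^n)^k$.

Let $\bp$ be general and suppose that $\Phi(\bq)=\Phi(\bp)$. Then $\bq$ consists of distinct points, and the differentials of $\Phi$ at $\bp$ and at $\bq$ both map onto the tangent space of the image. By \S\ref{ss:mink} we get $K(\bq)=K(\bp)$.

Since $k\le\kappa$, property (G3) and Lemma \ref{lem:contact} show that a general $f\in K(\bp)$ is a general element of $P$. All the $p_i$ and $q_i$ are critical points of $f$, and
\[
\sum a_i\delta(p_i)-\sum a_i\delta(q_i)=0 .
\]
The coefficients of this relation sum to zero, and they lie in the finite set formed by the numbers $\pm a_i$ and $a_i-a_j$. By Lemma \ref{lem:mono} the relation is trivial. This says that $\bq$ is a weight preserving permutation of $\bp$.

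\emph{Step 3) If $kn\ge M$, $n\ge2$ and the weights are positive, then $\Phi$ is not identifiable.}

This is clear for $kn>M$. Let $kn=M$ and suppose that $\Phi$ is identifiable. Let $\mathfrak S$ be the group of weight preserving permutations. Then $\Phi$ induces a birational morphism $(\C^n)^k/\mathfrak S\to\C^M$.

Consider the diagonals $\{p_i=p_j\}$ and the set of configurations which are not isolated in their fibres. Let $D\subset\C^M$ be the closure of the image of their union. The diagonals have codimension $n\ge2$, and the second set is a proper closed subset with positive dimensional fibres. So $D$ has codimension at least $2$. Outside $\Phi^{-1}(D)$ the group $\mathfrak S$ acts freely, and $\Phi$ is a local isomorphism by Zariski's main theorem.

The set $D\cap\R^M$ has real dimension at most $M-2$, so $\R^M\setminus D$ is connected and dense. Let $Y=\Phi((\R^n)^k)$. The function $\sum a_i\|p_i\|^2$ is a sum of moments, so $\Phi$ is proper on $(\R^n)^k$ and $Y$ is closed. The set $Y\setminus D$ is open by the inverse function theorem, and it is nonempty because real configurations are Zariski dense.

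Hence $Y=\R^M$. This is absurd, since $\sum a_i\|p_i\|^2\ge0$ for real configurations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take all weights equal to $1$. The invariants of degree at most $d$ are polynomials in the coordinates of $\Phi$. They contain a transcendence basis exactly when the image of $\Phi$ has dimension $kn$, and they generate the field exactly when $\Phi$ is identifiable. For $d\le2$ and $k\ge3$ the image has dimension less than $kn$ by \S\ref{ss:mink}. So part 1) follows from Theorem \ref{th:main}.

Apart from the coefficient of $x_0^d$, the coefficients of $\sum_i(x_0+\ell_i)^d$ are nonzero multiples of the moments of the points $\ell_i$. So part 2) follows from part 1) of the theorem.
\end{proof}

\end{document}
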